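\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{{\sc Proof:}}{\hspace*{\fill}$\square$\medskip}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\a{\alpha}
\def\b{\beta}
\def\Op{\mathrm{Op}}
\def\G{\mathsf{G}}
\def\z{\mathsf{z}}

\begin{document}

\title{Operator representations of star products to all orders on arbitrary Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove three results on the passage from formal deformation quantization to operators on Hilbert space. The first is that every star product on every Poisson manifold, Kontsevich's in particular, is the asymptotic expansion, in operator norm and to all orders, of a product of bounded operators with the correct classical limit. Real functions go to operators which are self-adjoint up to $O(\hbar^{1-\e})$, and no integrability or integrality condition is needed. The second is that this exponent is optimal: on the sphere, an error $O(\hbar\log(1/\hbar))$ already forces a Bohr--Sommerfeld condition. The third is that the error can be removed in dimension two. Apart from symplectic spheres, every Poisson surface, however singular, has a quantization to all orders by self-adjoint operators.
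\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich's theorem \cite{Kon} provides every Poisson manifold $(M,\pi)$ with a star product
$$ f\star g=\sum_{k\geq 0}\hbar^k C_k(f,g), $$
a formal power series in $\hbar$. Its leading semiclassical part has a non-formal meaning. Cattaneo, Dherin and Felder \cite{CDF} identified the sum over tree graphs as the generating function of a formal symplectic groupoid, and Cabrera \cite{Cab} showed that it is the Taylor series of a smooth generating function for a local one. The next order is studied in \cite{CL}. Symplectic groupoids entered the subject with a further purpose: for Karasev and Maslov \cite{KM} they are a tool for turning functions into operators on a Hilbert space. This paper addresses that step, for all Poisson manifolds and to all orders in $\hbar$.

\medskip

{\bf Representations of star products.}
A \emph{representation to all orders} of $\star$ is a family of Hilbert spaces $H_\hbar$ and linear maps $Q_\hbar:C_c^\infty(M)\to B(H_\hbar)$, defined for all small $\hbar>0$, such that for all $f,g$ and $N$
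\begin{align}
\Big\|Q_\hbar(f)Q_\hbar(g)-\sum_{k<N}\hbar^kQ_\hbar(C_k(f,g))\Big\|&=O(\hbar^N), \tag{Q1}\\
\lim_{\hbar\to0}\|Q_\hbar(f)\|&=\sup_M|f|. \tag{Q2}
\end{align}
Its \emph{defect} is
$$\Delta_\hbar(f)=\|Q_\hbar(f)^*-Q_\hbar(\bar f)\|,$$
and it is \emph{Hermitian} if the defect vanishes. Suppose that the defect tends to zero, and let $\hbar$ run through any sequence tending to $0$. Then the operators $Q_\hbar(f)$ generate a continuous field of $C^*$-algebras with fibre $C_0(M)$ at $0$, which is a strict quantization in the sense of Rieffel \cite[Def. 23]{RieQ}. In the Hermitian case it is a strict deformation quantization of infinite order in the sense of Hawkins \cite{Haw}.

\medskip

{\bf Earlier constructions and obstructions.}
Shortly after Kontsevich's theorem, Rieffel \cite{RieQ} asked whether its ideas could be adapted to operator algebras. Hermitian quantizations are known for special geometries. These include actions of $\R^n$ \cite{Rie}, duals of integrable Lie algebroids \cite{Lan}, and compact symplectic manifolds under integrality or topological conditions \cite{BMS,Fed,NNP}. Poisson structures induced by symplectic Lie algebroids are treated with Toeplitz operators in \cite{CLM}.

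For general $\pi$, the closest result is due to Li \cite{Li}, who constructed non-Hermitian strict quantizations; see also \cite{OA}. These control the commutator to first order only, and they exist even when $\pi$ violates the Jacobi identity. For that reason Hawkins \cite{Haw} argued that a quantization should have order at least two. He also proved that a Hermitian second order quantization of the sphere cannot be defined over an interval of values of $\hbar$.

\medskip

{\bf Existence on all Poisson manifolds.}
We show that the product itself meets no obstruction at any order.

\smallskip
\underline{\textsc{First main result:}} (Theorem \ref{thm:main1}) For every $\e>0$, every star product on every Poisson manifold has a representation to all orders with defect $O(\hbar^{1-\e})$.
\smallskip

The proof starts from the local symplectic groupoid. Left multiplication by $f$ is a semiclassical operator whose symbol is the pullback of $f$ by the source map. This gives a representation microlocally near the units. The difficulty is that the Hamiltonian flows of these symbols leave every small neighbourhood of the units.

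We find an invariant subspace by combining two ideas from operator theory. The first is the existence of bounded operators which almost satisfy the canonical commutation relations, due to Popa \cite{Pop} and, with the bounds we need, to Tao \cite{Tao}. We use them to build microlocal cutoffs which commute with left multiplication to all orders. The second is the way Blackadar and Cuntz \cite{BC} obtain a projection from a scaling element. Our scaling element is made of groupoid translations which carry a large neighbourhood of the units, piece by piece, into a small one.

\medskip

{\bf The threshold for self-adjointness.}
The bound on the defect is close to the best possible.

\smallskip
\underline{\textsc{Second main result:}} (Theorem \ref{thm:main2}) For any star product on the symplectic sphere, a representation to all orders with defect $O(\hbar\log(1/\hbar))$ can exist only along values of $\hbar$ which asymptotically satisfy a Bohr--Sommerfeld condition.
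\smallskip

This is a non-Hermitian counterpart of the obstruction in \cite{Haw}. Together, the two results identify the Bohr--Sommerfeld condition as an obstruction to self-adjointness, which appears at order $\hbar^{1+o(1)}$ and no earlier.

\medskip

{\bf Poisson surfaces.}
In dimension two, every bivector field is Poisson and its zero set can be any closed set. Nevertheless, the sphere is the only obstruction.

\smallskip
\underline{\textsc{Third main result:}} (Theorem \ref{thm:main3}) On a Poisson surface none of whose components is a symplectic sphere, Kontsevich's star product has a Hermitian representation to all orders.
\smallskip

The point is that the open leaves carry an explicit metric in which they have uniform Darboux charts, all the way to the zero set. We find it by a rescaling in the style of Fefferman and Phong \cite{FP}. Local Weyl quantizations can then be glued as in \cite{KM,Fed}.

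\medskip

{\bf Outlook:} We make no claim about continuity of $Q_\hbar$ in $\hbar>0$. We also leave open whether the defect can be removed in higher dimensions when the Bohr--Sommerfeld conditions hold. The method used for surfaces does not extend directly, since the leaves near the origin of $\mathfrak{su}(2)^*$ have arbitrarily small area.

\section{Notation and basic definitions}\label{sec:notation}

Operators and symbols depend on $\hbar$, and often on auxiliary indices. Estimates are uniform in these indices unless we say otherwise. An operator is \emph{moderate} if its norm is $O(\hbar^{-C})$ for some $C$, and \emph{negligible} if it is $O(\hbar^N)$ for all $N$. We write
$$A\equiv B \quad\text{if $A-B$ is negligible.}$$

Let $\theta$ be a smooth function equal to $1$ near $0$ and supported in $(-1,1)$. A series whose $n$-th term is $O(\hbar^{c_n})$, with $c_n\to\infty$, has an \emph{asymptotic sum}: multiply the $n$-th term by $\theta(\hbar/\e_n)$, with $\e_n\to0$ fast enough. The sum is unique modulo $\equiv$. In this way a representation extends to formal series supported in a fixed compact set, and (Q1) reads $Q(f)Q(g)\equiv Q(f\star g)$.

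Our constructions define $Q(f)$ modulo $\equiv$, and linearly in $f$ modulo $\equiv$. We obtain linear maps by choosing representatives on a basis of $C_c^\infty(M)$ consisting of real functions.

\begin{lemma}\label{lem:compress}
Let $P$ be moderate with $P^2\equiv P$. For small $\hbar$ there is an idempotent $P_1\equiv P$, and $P_1=0$ if the spectrum of $P$ shrinks to $0$. Let $\Pi$ be the orthogonal projection onto the range of $P_1$. Then $P\Pi\equiv\Pi$, and
$$\Pi A\Pi B\Pi\equiv\Pi AB\Pi$$
whenever $A,B$ are moderate and $[B,P]\equiv0$.
\end{lemma}
\begin{proof}
Take $P_1=\frac12+(P-\frac12)\big(1+4(P^2-P)\big)^{-1/2}$. The statement on the spectrum follows from the spectral mapping theorem. We have $P_1\Pi=\Pi$ and $(1-\Pi)P_1=0$, so that $(1-\Pi)B\Pi=(1-\Pi)BP_1\Pi\equiv0$.
\end{proof}

\subsection{Star products}

Functions are complex valued and $\pi$ is real. A \emph{star product} is an associative product on $C^\infty(M)[[\hbar]]$ with unit $1$, given by bidifferential operators $C_k$ with
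$$C_0(f,g)=fg,\qquad C_1(f,g)-C_1(g,f)=i\{f,g\}.$$
It is \emph{Hermitian} if $\overline{f\star g}=\bar g\star\bar f$. An \emph{equivalence} is an isomorphism $T=1+\hbar T_1+\dots$ given by differential operators. We use the following property.

\begin{itemize}
\item[(N)] $C_k$ has order at most $k$ in each argument. For real $f$, the parts of order exactly $k$ of the operators $i^{-k}C_k(f,\cdot)$ and $i^{-k}C_k(\cdot,f)$ are real.
\end{itemize}

By \cite{Kon}, every star product is equivalent to the Kontsevich product of a formal Poisson structure $\pi+\hbar\pi_1+\dots$, and these products satisfy (N). On a coordinate space this can be read off the graphs. The expansion parameter is $i\hbar$, the weights are real, and each aerial vertex sends at most one edge to each argument. In particular, terms involving $\pi_1,\pi_2,\dots$ have order less than $k$. On a manifold one uses the globalization with a real torsion-free connection \cite{CFT,Dol,ACG}, which has real coefficients and the same order bound \cite{GR}.

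\subsection{Weyl calculus and almost canonical pairs}

A \emph{symbol} is a function on $\R^{2d}$ which is bounded together with each of its derivatives, uniformly in $\hbar$. We write $\Op$ for Weyl quantization and $\#$ for the corresponding product of symbols. We use the $L^2$-boundedness of $\Op(a)$, the expansion of $\#$ and Egorov's theorem as in \cite[Chaps. 4, 11]{Zw}. In each case the estimates involve finitely many seminorms of the symbols.

Bounded operators cannot satisfy $[D,X]=1$, but they can come very close.

\begin{theorem}{\rm(Tao \cite{Tao})}\label{thm:tao}
For $0<\delta\leq1/2$ there are bounded operators $D,X$ on an infinite dimensional Hilbert space with $\|[D,X]-1\|\leq\delta$ and $\|D\|\,\|X\|\leq C\log^5(1/\delta)$. Here $C$ is an absolute constant.
\end{theorem}

\section{Existence of representations to all orders}\label{sec:exist}

In this section we prove the following.

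\begin{theorem}\label{thm:main1}
Let $\star$ be a star product on a Poisson manifold $M$ and let $\e>0$. Then $\star$ has a representation to all orders such that $\Delta_\hbar(f)=O(\hbar^{1-\e})$ for every $f\in C_c^\infty(M)$.
\end{theorem}

Composing a representation with an equivalence changes $Q_\hbar(f)$ by $O(\hbar)$. We may therefore assume that $\star$ satisfies (N). Let $d=\dim M$, fix $0<\eta<\min(\e/4,1/10)$, and put
$$ r=\hbar^\eta,\qquad h=\hbar/r^3. $$
Throughout the section, $\Op$ and $\#$ are taken with Planck constant $h$. Points of $\R^{2d}$ are written $z=(u,\xi)$. The operators $\z_k=\Op(z_k)$ satisfy $[\z_k,\z_l]=ih\sigma_{kl}$, where $\sigma$ is the standard symplectic matrix.

\subsection{Three commuting copies of the Weyl calculus}

Apply Theorem \ref{thm:tao} with the negligible number $\delta=\exp(-\log^{6/5}(1/\hbar))$. Rescale the pair and take $2d$ copies of it, acting on different tensor factors of a Hilbert space $\mathcal K$. This gives operators $v_k,D_k$ with
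$$[v_k,v_l]=[D_k,D_l]=0,\quad [D_k,v_l]\equiv\delta_{kl},\quad \|v_k\|\leq r,\quad \|D_k\|\leq Cr^{-1}\log^6(1/\hbar).$$
Set $w_k=-ih\sum_l\sigma_{kl}D_l$. Then
\begin{equation}\label{eq:w}
[w_k,v_l]\equiv-ih\sigma_{kl},\qquad \|w_k\|=O\big(hr^{-1}\log^6(1/\hbar)\big)=O(\hbar^{1-\e}).
\end{equation}
For small $\hbar$ we also have $\|w_k\|\leq r$ and $h\leq r^2$. By \eqref{eq:w}, the three families
\begin{equation}\label{eq:three}
\z+w,\qquad \z+v,\qquad \z+v+w
\end{equation}
commute with one another modulo $\equiv$. The first two satisfy the same relations as $\z$.

For a symbol $a$ and $y\in\{w,\,v,\,v+w\}$, form the asymptotic sum of the Taylor series
$$\sum_{n\geq0}\frac1{n!}\sum_{k_1,\dots,k_n}\Op(\partial_{k_1}\cdots\partial_{k_n}a)\otimes y_{k_1}\cdots y_{k_n}$$
on $L^2(\R^d)\otimes\mathcal K$. Its $n$-th term is $O(r^n)$. We denote the sum by $\tilde a$, $\hat a$ and $\check a$ in the three cases, and call these the \emph{lifts} of $a$. For a linear function the series has two terms and defines an unbounded operator.

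\begin{lemma}\label{lem:lifts}
Let $a,b$ be symbols.
\begin{enumerate}
\item $\tilde a\tilde b\equiv\widetilde{a\#b}$ and $\hat a\hat b\equiv\widehat{a\#b}$. Lifts of different types commute modulo $\equiv$. The resulting formulas for commutators also hold when $a$ is linear.
\item Suppose that $a$ and its derivatives are negligible within a fixed distance of the support of $b$. Then the product of any lift of $a$ and any lift of $b$, in either order, is negligible.
\item $\tilde a=\Op(a)+O(\hbar^{1-\e})$.
\item If the derivatives of $a$ of order at least two are $O(r^{1/2})$, then $\tilde a+\hat a-\check a=\Op(a)+O(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $v,w$ degree one and $h$ degree two, so that terms of degree $n$ are $O(r^n)$. In each degree, treating the relation in \eqref{eq:w} as exact causes only a negligible error. After expanding $\#$, a product of lifts becomes a series of constant coefficient bidifferential expressions in $a$ and $b$. This proves (2).

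It also shows that (1) can be tested on exponentials $a=e^{i\zeta\cdot z}$. Their lifts are the series $\exp(i\zeta\cdot(\z+y))$, for which (1) follows from the commutation relations of \eqref{eq:three}. Linear functions are obtained by differentiating in $\zeta$.

Item (3) follows from \eqref{eq:w}. In (4), all nonconstant terms containing only $v$'s or only $w$'s cancel. Each remaining one contains a $v$, a $w$ and at least two derivatives of $a$, so it is $O(r^{1/2}h\log^6(1/\hbar))$.
\end{proof}

We will represent the star product by lifts $\tilde a$ and use lifts $\hat a$ as cutoffs. By (1), such cutoffs commute with the representation to all orders.

\subsection{Left multiplication and groupoid translations}

Choose a complete Riemannian metric on $M$. An orthonormal frame $p$ at a point $x_p$ defines rescaled normal coordinates
$$\kappa_p(u)=\exp_{x_p}(r\,pu).$$
In these coordinates, a differential operator $\hbar^kc(x)\partial_x^\a$ in normal coordinates $x$ becomes
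\begin{equation}\label{eq:scale}
r^{3k-|\a|}\,h^{k-|\a|}\,c(ru)\,(h\partial_u)^\a.
\end{equation}
Apply this to left multiplication by $f\in C_c^\infty(M)$, and Taylor expand the coefficients at $u=0$. By (N) we have $|\a|\leq k$. We therefore obtain a formal Weyl symbol
$$\ell_f^p=f(x_p)+\sum_{n\geq1}r^n\ell^p_{f,n}(z,h),$$
where each $\ell^p_{f,n}$ is polynomial in $(z,h)$, smooth in $p$, and zero unless $x_p\in\mathrm{supp}\,f$. Associativity and (N) give
\begin{equation}\label{eq:left}
\ell^p_f\#\ell^p_g=\ell^p_{f\star g},\qquad \overline{\ell^p_f}=\ell^p_{\bar f}\quad\text{at }h=0.
\end{equation}

Next, fix $\zeta=(u_0,\xi_0)\in\R^{2d}$. Let $p(t)$, $0\leq t\leq1$, be the parallel transport of $p$ along the geodesic $t\mapsto\kappa_p(tu_0)$. We denote its endpoint by $p\zeta$.

\begin{lemma}\label{lem:G}
There is a formal symbol
$$G^p=\xi_0\cdot u-u_0\cdot\xi+\sum_{n\geq1}r^nG^p_n(z,h),$$
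with $G_n^p$ polynomial in $(z,h)$, smooth in $p$ and real at $h=0$, such that for all $f$
\begin{equation}\label{eq:evol}
\partial_t\ell_f^{p(t)}=-\frac ih\big[G^{p(t)},\ell_f^{p(t)}\big]_\#.
\end{equation}
\end{lemma}
\begin{proof}
For any function $F$ on $M$ we have $\partial_t(F\circ\kappa_{p(t)})=Y(F\circ\kappa_{p(t)})$. Here $Y$ is a real vector field in the variable $u$, determined by $p(t)$ and $u_0$, and $Y=u_0\cdot\partial_u+O(r)$. Hence the $t$-derivative of left multiplication by $f$, written in the coordinates $\kappa_{p(t)}$, is its commutator $[Y,\cdot]$.

Let $R$ be right multiplication by the local function $\xi_0\cdot u$. It commutes with every left multiplication. This function is $r^{-1}$ times a normal coordinate, so \eqref{eq:scale} shows that $R=\xi_0\cdot u+O(r)$. By (N), its symbol is real at $h=0$. We take for $G$ the Weyl symbol of $ihY+R$.
\end{proof}

\begin{remark} (The underlying groupoid.)
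At $h=0$, the symbols of left and right multiplication are pullbacks by the source and target maps of the formal symplectic groupoid of $\star$, see \cite{Kar}. For Kontsevich's formula this is the formal expansion of the groupoid studied in \cite{Cab}. The flow of $G$ combines a groupoid translation with a change of chart. It brings the point $\zeta$ back close to the origin while preserving the source map.
\end{remark}

We now turn these formal series into functions, keeping the same notation. Multiply the terms with $n\geq1$ by a compactly supported cutoff in $z$ which equals $1$ on $|z|\leq11$, and take asymptotic sums in $r$. For $\ell_f^p$ we use cutoffs $\theta(r/\e_n)$ independent of $p$. For $G^p$ we use $\theta(r/\e_n(x_p))$, with positive continuous functions $\e_n$ on $M$. We take these so small that
$$G^p=\xi_0\cdot u-u_0\cdot\xi+r^{1/2}(g_0^p+hg_1^p),$$
where $g_0^p$ is real and $g_0^p,g_1^p$ are symbols, uniformly on all of $M$.

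The first identity in \eqref{eq:left} and the identity \eqref{eq:evol} then hold on $|z|\leq10$ up to negligible errors. These errors are uniform in $p$, because only frames over a compact neighbourhood of the support of $f$ contribute.

Define an operator $U(t)$ on $L^2(\R^d)\otimes\mathcal K$ by
$$ih\,\partial_tU=A_tU,\qquad U(0)=1,\qquad A_t=\tilde G^{p(t)}+\hat G^{p(t)}-\check G^{p(t)},$$
and put $U_{p,\zeta}=U(1)$. The third term in $A_t$ is there to make $U$ bounded.

\begin{lemma}\label{lem:move}
Let $|\zeta|\leq3$, let $a$ be a symbol supported in the closed ball $B(\zeta,1)$, and write $U=U_{p,\zeta}$.
\begin{enumerate}
\item $U$ and $U^{-1}$ are bounded, uniformly in $\hbar$ and $p$.
\item $U\hat a\equiv\hat a_1U$ for a symbol $a_1$ supported in $B(0,3/2)$.
\item The operator $U^{-1}\tilde\ell_f^{p\zeta}U-\tilde\ell^p_f$ becomes negligible when multiplied by $\hat a$ on either side.
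\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:lifts}(4), $A_t=\Op(G^{p(t)})+O(h)$. Thus $A_t$ is a bounded perturbation of the self-adjoint operator $\Op(\xi_0\cdot u-u_0\cdot\xi)$, and $A_t-A_t^*=O(h)$. So $U(t)$ exists, and Gronwall's inequality bounds $U(t)^{\pm1}$.

As in Egorov's theorem, we solve
$$\partial_ta_t=-\frac ih[G^{p(t)},a_t]_\#,\qquad a_0=a,$$
up to a negligible error, by transport equations along the Hamiltonian flow of the real part of $G^{p(t)}$. This flow is $z\mapsto z-t\zeta+O(r^{1/2})$. Hence $a_t$ is supported in $|z|<5$, and $a_1$ in $B(0,3/2)$. By Lemma \ref{lem:lifts}(1), only the term $\hat G$ of $A_t$ contributes to $[A_t,\hat a_t]$. Therefore $\partial_t(U(t)^{-1}\hat a_tU(t))\equiv0$, that is,
\begin{equation}\label{eq:egorov}
U(t)\hat a\equiv\hat a_tU(t).
\end{equation}
This proves (2).

Similarly, only $\tilde G$ contributes to $[A_t,\tilde\ell_f^{p(t)}]$, so that
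$$\partial_t\big(U(t)^{-1}\tilde\ell_f^{p(t)}U(t)\big)\equiv U(t)^{-1}\tilde e_tU(t),\qquad e_t=\partial_t\ell_f^{p(t)}+\frac ih[G^{p(t)},\ell^{p(t)}_f]_\#.$$
The symbol $e_t$ is negligible on $|z|\leq10$. By \eqref{eq:egorov} and Lemma \ref{lem:lifts}(2), the right hand side becomes negligible when multiplied by $\hat a$ on either side. Integration over $t$ gives (3).
\end{proof}

\subsection{The invariant subspace}

Choose a smooth partition of unity $\b+\sum_{j=1}^n\chi_j=1$ on $\R^{2d}$. We require that $\b$ vanish on $|z|\leq5/2$, that $\b=1$ on $|z|\geq3$, and that $\chi_j$ be supported in a ball $B(\zeta_j,1/2)$ with $|\zeta_j|\leq3$. Choose also $\chi_j'$ supported in $B(\zeta_j,1)$ and equal to $1$ near $B(\zeta_j,1/2)$. Finally, choose $\b'$ vanishing on $|z|\leq2$ and equal to $1$ near $|z|\geq5/2$.

Fix a countable dense set of orthonormal frames. Let $I$ be the set of words $\iota=p_0j_1\cdots j_m$, where $p_0$ belongs to this set, $m\geq0$ and $1\leq j_k\leq n$. We assign a frame to each word by
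$$p(p_0)=p_0,\qquad p(\iota j)=p(\iota)\zeta_j.$$
On the Hilbert space
$$\mathcal H=\ell^2(I)\otimes L^2(\R^d)\otimes\mathcal K$$
consider the operators
$$\Lambda(f)=\bigoplus_\iota\tilde\ell_f^{\,p(\iota)},\qquad U_j=\bigoplus_\iota U_{p(\iota),\zeta_j},$$
and the isometries $s_j$ induced by $\iota\mapsto\iota j$. These satisfy $s_j^*s_k=\delta_{jk}$. Lifts $\hat a$ act in the same way on every summand. Define
$$V=\hat\b+\sum_js_jU_j\hat\chi_j,\qquad W=\hat\b'+\sum_j\hat\chi_j'U_j^{-1}s_j^*,\qquad P=1-VW.$$

\begin{lemma}\label{lem:P}
The operator $P$ is uniformly bounded and has the following properties.
\begin{enumerate}
\item $P^2\equiv P$.
\item $[P,\Lambda(f)]\equiv0$ for all $f$.
\item $P\equiv\hat\chi P$ for any cutoff $\chi$ supported in $|z|<6$ and equal to $1$ on $|z|\leq5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Boundedness follows from Lemma \ref{lem:move}(1). By Lemma \ref{lem:move}(2) and Lemma \ref{lem:lifts}(2), both $\hat\b'U_j\hat\chi_j$ and $\hat\chi_j'U_j^{-1}\hat\b$ are negligible. Therefore
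$$WV\equiv\hat\b'\hat\b+\sum_j\hat\chi_j'\hat\chi_j\equiv\hat\b+\sum_j\hat\chi_j\equiv1,$$
which gives (1).

The lifts $\hat a$ commute with $\Lambda(f)$ modulo $\equiv$. Together with Lemma \ref{lem:move}(3), this shows that $s_jU_j\hat\chi_j$ and $\hat\chi_j'U_j^{-1}s_j^*$ do so as well. Hence so do $V$, $W$ and $P$.

For (3), put $c=1-\chi$. We have $c\b=c\b'=c$, and the support of $c$ is disjoint from $B(0,3/2)$ and from the balls $B(\zeta_j,1)$. So $\hat cV\equiv\hat c\equiv\hat cW$, and $\hat cP\equiv0$.
\end{proof}

We can now prove Theorem \ref{thm:main1}. Let $\Pi$ be the orthogonal projection associated to $P$ by Lemma \ref{lem:compress}, and set
$$H_\hbar=\Pi\mathcal H,\qquad Q_\hbar(f)=\Pi\Lambda(f)\Pi.$$

By Lemma \ref{lem:P}(2), $Q(f)Q(g)\equiv\Pi\Lambda(f)\Lambda(g)\Pi$. By Lemma \ref{lem:P}(3), $\Pi\equiv\hat\chi\Pi$. Since the first identity in \eqref{eq:left} holds on $|z|\leq10$ up to a negligible error, Lemma \ref{lem:lifts} gives
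$$\big(\Lambda(f)\Lambda(g)-\Lambda(f\star g)\big)\hat\chi\equiv0.$$
This proves (Q1).

Next, we have $\Op(\ell^p_f)^*=\Op(\ell^p_{\bar f})+O(h)$ by the second identity in \eqref{eq:left}. Lemma \ref{lem:lifts}(3) then gives $\Lambda(f)^*-\Lambda(\bar f)=O(\hbar^{1-\e})$. Compression by an orthogonal projection preserves this bound, so $\Delta_\hbar(f)=O(\hbar^{1-\e})$.

It remains to prove (Q2). We have $\Lambda(f)=\bigoplus_\iota f(x_{p(\iota)})+O(r)$, which gives $\limsup\|Q(f)\|\leq\sup|f|$. For the lower bound, let $p_0$ be one of the chosen frames. Let $\psi$ be a unit vector in the summand indexed by $p_0$, whose $L^2(\R^d)$ factor is the Gaussian coherent state at $z=0$. Then $s_j^*\psi=0$, and $\hat\b'\psi$ is negligible. Thus $W\psi\equiv0$, so that $P\psi\equiv\psi$ and $\Pi\psi\equiv\psi$. It follows that $\liminf\|Q(f)\|\geq|f(x_{p_0})|$. The points $x_{p_0}$ are dense in $M$, and Theorem \ref{thm:main1} is proved.

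\section{The threshold for self-adjointness}\label{sec:sphere}

Let $S^2\subset\R^3$ be the unit sphere, with $\{x_1,x_2\}=x_3$ and its cyclic permutations.

\begin{theorem}\label{thm:main2}
For each star product on $S^2$ there is a constant $c_1$ with the following property. Suppose that $Q_\hbar$ satisfies {\rm(Q1)} and {\rm(Q2)} along a set of values of $\hbar$ accumulating at $0$, and that $\Delta_\hbar(x_j)=O(\hbar\log(1/\hbar))$ for $j=1,2,3$. Then, along this set,
$$\mathrm{dist}\big(2/\hbar+c_1,\ \Z\big)\to0.$$
In particular, the bound $O(\hbar^{1-\e})$ in Theorem \ref{thm:main1} cannot be replaced by $O(\hbar)$.
\end{theorem}
\begin{proof}
Since $H^2(\mathfrak{su}(2),C^\infty(S^2))=0$, we can construct, order by order, formal series $X_j=x_j+O(\hbar)$ satisfying $[X_1,X_2]_\star=i\hbar X_3$ and its cyclic permutations. The element $\sum_jX_j\star X_j$ commutes with each $X_j$. Hence it is a constant series $c(\hbar)=1+c_1\hbar+\dots$.

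Apply Lemma \ref{lem:compress} to $Q(1)$, which is not negligible by (Q2). Let $J_j$ be the compression of $\hbar^{-1}Q(X_j)$ to the resulting nonzero Hilbert space. Then
$$[J_1,J_2]\equiv iJ_3\ \text{ (and cyclically)},\qquad \sum_jJ_j^2\equiv c(\hbar)/\hbar^2,$$
and $\|J_j-J_j^*\|=O(\log(1/\hbar))$. By the last bound, $e^{itJ_j}$ is moderate for bounded real $t$. Duhamel's formula then shows that conjugation by $e^{itJ_j}$ rotates $(J_1,J_2,J_3)$ through the angle $t$, modulo $\equiv$.

In particular, $Z=e^{2\pi iJ_3}$ commutes with $J_1$ modulo $\equiv$, and hence with $e^{i\pi J_1}$. On the other hand, conjugation by $e^{i\pi J_1}$ sends $J_3$ to $-J_3$, and so sends $Z$ to $Z^{-1}$, modulo $\equiv$. Therefore $e^{4\pi iJ_3}\equiv1$. So the spectrum of $J_3$ lies within a negligible distance of $\frac12\Z$.

Let $\lambda$ be a point of this spectrum with maximal real part, and let $m\in\frac12\Z$ be the nearest point. For $n\in\{m,m+1\}$ put
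$$E_n=\frac1{4\pi}\int_0^{4\pi}e^{it(J_3-n)}\,dt.$$
These operators are moderate. They satisfy $E_n^2\equiv E_n$ and $J_+E_m\equiv E_{m+1}J_+$, where $J_\pm=J_1\pm iJ_2$. By the spectral mapping theorem and the choice of $m$, the spectrum of $E_{m+1}$ shrinks to $0$. Hence $E_{m+1}\equiv0$ by Lemma \ref{lem:compress}.

As $\lambda$ is a boundary point of the spectrum, there is a unit vector $\psi$ with $J_3\psi\equiv m\psi$. Then $E_m\psi\equiv\psi$, and so $J_+\psi\equiv0$. Applying $\sum_jJ_j^2\equiv J_-J_++J_3(J_3+1)$ to $\psi$ gives $c(\hbar)/\hbar^2\equiv m(m+1)$. Thus
$$|2m+1|=2/\hbar+c_1+O(\hbar),$$
and the left hand side is an integer.
\end{proof}

\section{Hermitian representations for Poisson surfaces}\label{sec:surf}

We now let $M$ be a surface. In local coordinates we write $\pi=\mu\,\partial_1\wedge\partial_2$.

\begin{definition}
A star product on $M$ is \emph{homogeneous} if, in local coordinates, each $C_k(f,g)$ is a finite sum of terms
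$$\varphi\cdot\partial^{\a_1}\mu\cdots\partial^{\a_k}\mu\cdot\partial^\b f\cdot\partial^\gamma g,\qquad |\a_1|+\dots+|\a_k|+|\b|+|\gamma|\leq2k,$$
with $\varphi$ smooth.
\end{definition}

This condition is preserved by changes of coordinates. Kontsevich's formula for $\pi$ on an open subset of $\R^2$ is Hermitian and homogeneous, since a graph with $k$ aerial vertices has $2k$ edges. The same holds for its globalization by a real torsion-free connection. There $C_k$ is a universal contraction of covariant derivatives of $k$ copies of $\pi$, of the curvature and of the arguments \cite{ACG}.

\begin{theorem}\label{thm:main3}
Let $(M,\pi)$ be a Poisson surface, no component of which is a sphere on which $\pi$ is nowhere zero. Then every Hermitian homogeneous star product on $M$ has a Hermitian representation to all orders.
\end{theorem}

The exception is necessary, by Theorem \ref{thm:main2} and Moser's theorem.

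Let $L=\{\pi\neq0\}$. In this section, ``bounded'' and ``negligible'' always mean uniformly for base points in $L\cap K$, for each compact $K\subset M$. A family of functions, charts or differential operators is \emph{bounded} if its members are defined on discs of a fixed size and all derivatives of their coefficients are bounded there. For formal series we require this at each order in $\hbar$. From now on, $\Op$ is Weyl quantization on $L^2(\R)$ with Planck constant $\hbar$, and $\star_0$ is the Moyal product in coordinates $(q,p)$ with $\{q,p\}=1$.

\subsection{Uniform charts on the open leaves}

Choose a Riemannian metric $g_0$ on $M$. Write $\pi$ as $\mu$ times a bivector of unit length, so that $\mu$ is defined up to sign. On $L$ we define
$$\rho=(\mu^2+|d\mu|^4)^{1/4},\qquad \G=\frac{g_0}{\rho^2}+\frac{d\mu\otimes d\mu}{\mu^2}.$$

\begin{proposition}\label{prop:atlas}
For each $z\in L$ there is a Darboux chart $\kappa_z$ centred at $z$, and a $*$-isomorphism $T_z=\kappa_{z*}(1+O(\hbar))$ from $\star$ to $\star_0$ on its domain, given by differential operators, such that:
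\begin{enumerate}
\item the metrics $\kappa_{z*}\G$ and their inverses are bounded;
\item $T_zf$ is bounded for each $f\in C^\infty(M)$;
\item $T_zT_{z'}^{-1}$ is bounded whenever the $\G$-distance from $z$ to $z'$ is small enough.
\end{enumerate}
\end{proposition}
\begin{proof}
We work over a fixed compact set, on which all constants may depend. A choice for all $z$ is then made along an exhaustion of $M$.

\emph{Rescaling.} Let $u$ be $g_0$-normal coordinates at $z$ divided by $\rho(z)$, and put $F=\rho(z)^{-2}\mu$. With norms taken in the metric $\rho(z)^{-2}g_0$, we have
$$F^2+|dF|^4=\big(\rho/\rho(z)\big)^4,$$
which equals $1$ at $u=0$. The $u$-derivatives of $F$ of order $n\geq2$ are $O(\rho(z)^{n-2})$. Hence, on a disc of fixed size, $F$ is bounded, $\rho/\rho(z)$ is bounded above and below, and the metric $\rho^{-2}g_0$ and its inverse are bounded. Moreover $\pi=jF\,\partial_{u_1}\wedge\partial_{u_2}$, where $j$ and $1/j$ are bounded.

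Smooth functions on $M$ are bounded in the coordinates $u$. So is $\star$: under the rescaling, each term of $C_k$ acquires a factor $\rho(z)^{2k-n}$, where $n\leq2k$ is its total number of derivatives.

\emph{Charts.} If $|F(0)|$ is small, then $|dF(0)|$ is close to $1$. Put $x=F$, and solve $j\,dF\wedge dy=du_1\wedge du_2$ along the level curves of $F$, with $y=0$ on a transversal through $z$. There is a fixed $r_1>0$ such that, whenever $|F(0)|<r_1/10$, this gives bounded coordinates on the square $|x|,|y|<r_1$ in which $\pi=x\,\partial_x\wedge\partial_y$.

Let $\star_b$ be the product obtained from Moyal's formula by replacing $\partial_q,\partial_p$ with $x\partial_x,\partial_y$. Lemma \ref{lem:normal} gives a bounded $*$-equivalence $T'_z$ from $\star$ to $\star_b$ on the square. We set
$$(q,p)=\big(\log(x/F(0)),\ y\big),\qquad |q|<1.$$
In these coordinates $\star_b=\star_0$, and we let $T_z$ be $T_z'$ written in them. We have $\G=\rho^{-2}g_0+dq^2$ and $\partial_q=x\partial_x$, which gives (1) and (2).

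If $|F(0)|\geq r_1/10$, then $F$ is bounded away from zero on a disc of fixed size. We take bounded Darboux coordinates there and apply Lemma \ref{lem:normal} directly. Again (1) and (2) hold.

\emph{Transitions.} Let $z,z'$ be $\G$-close. Then $\rho(z)$ and $\rho(z')$ are comparable, and so are the two values of $|F(0)|$. The two rescaled coordinate systems are related by a bounded map on a disc of fixed size. If $|F(0)|$ is bounded below, all the maps involved are bounded in the coordinates $u$, and (3) follows.

So assume that $|F(0)|$ is smaller than a suitable constant. Then $\Phi=T'_z(T'_{z'})^{-1}$ is a bounded isomorphism of $\star_b$, defined on a square of fixed size centred on $x=0$. Its leading term is induced by a diffeomorphism which multiplies $x$ by a constant, bounded above and below in absolute value. This diffeomorphism is bounded in the coordinates $(q,p)$.

For $\star_b$, every commutator is divisible by $\hbar x$, and $[x,y]=i\hbar x$. So the ideal generated by the elements $\hbar^{-1}[a,b]$ is $xC^\infty[[\hbar]]$. Its $n$-th power is $x^nC^\infty[[\hbar]]$, and $\Phi$ preserves all these ideals. Now, if a differential operator $\sum a_{kl}\partial_x^k\partial_y^l$ preserves every $x^nC^\infty$, then $a_{kl}$ is divisible by $x^k$, as one sees inductively by applying it to monomials. Thus, after factoring out the diffeomorphism, the terms of $\Phi$ are polynomials in $x\partial_x$ and $\partial_y$. Their coefficients are bounded by Taylor's formula. This proves (3).
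\end{proof}

\subsection{Gluing the local Weyl quantizations}

A compact component of $L$ is a closed symplectic surface of positive genus, and we replace it by its universal cover. So we may assume that $L$ has no compact component. After a bounded linear symplectic change of each chart, we may also assume that $\kappa_{z*}\G$ is a multiple of the Euclidean metric at the origin.

\emph{A triangulation.} Smooth functions on $M$ have bounded derivatives in the charts $\kappa_z$. Take $\lambda=\sum\e_n\varphi_n$, where $(\varphi_n)$ is a partition of unity on $M$ with compact supports and the constants $\e_n>0$ are small enough. By Proposition \ref{prop:atlas}(1), the metric $\G'=\lambda^{-2}\G$ is then complete and has bounded geometry on all of $L$. We can also arrange that, on each unit $\G'$-ball, the charts centred in that ball are defined, are within a factor $2$ of a homothety, and satisfy Proposition \ref{prop:atlas}(3).

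A manifold of bounded geometry has triangulations of arbitrarily small mesh, with bounded vertex degree and with simplices uniformly bi-Lipschitz to the standard one \cite{Att}. Fix such a triangulation of $(L,\G')$, whose open stars $U_\a$ have diameter at most $\delta=10^{-4}$. Let $z_\a$ be its vertices and write $T_\a=T_{z_\a}$.

Let $\mathcal S$ be the set of formal series $a$ on $L$ for which the family $T_za$ is bounded. It is a $*$-algebra under $\star$, and it contains the restrictions of smooth functions on $M$. For $a\in\mathcal S$ supported near $z_\a$, put $\Op_\a(a)=\Op(T_\a a)$, using an asymptotic sum. Modulo $\equiv$, this map respects products and adjoints.

Smoothing the barycentric coordinates gives bounded real functions $\phi_\a$, supported in $U_\a$, with $\sum\phi_\a^2$ bounded below. Put
$$\chi_\a=T_\a^{-1}(\kappa_{z_\a*}\phi_\a),\qquad s=\sum_\a\chi_\a\star\chi_\a,\qquad e_\a=\chi_\a\star s^{-1/2},$$
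where the square root is taken for $\star$. By Proposition \ref{prop:atlas}(3), these are bounded elements of $\mathcal S$. Each $e_\a$ is supported in $U_\a$, and
\begin{equation}\label{eq:partition}
\sum_\a\bar e_\a\star e_\a=1.
\end{equation}

\emph{Transition operators.} For each edge $\a\b$, Lemma \ref{lem:implement} gives a unitary $V_{\a\b}$ such that
\begin{equation}\label{eq:V}
V_{\a\b}\Op_\b(a)\equiv\Op_\a(a)V_{\a\b}
\end{equation}
for bounded $a$ supported within $\G'$-distance $100\delta$ of either vertex. We take $V_{\b\a}=V_{\a\b}^*$ and $V_{\a\a}=1$.

For a triangle $\a\b\gamma$, the unitary $V_{\a\b}V_{\b\gamma}V_{\gamma\a}$ commutes modulo $\equiv$ with $\Op_\a(a)$ whenever $a$ is supported within $90\delta$ of $z_\a$. By Lemma \ref{lem:scalar}, it acts as a scalar $c_{\a\b\gamma}(\hbar)\in U(1)$ on the operators $\Op_\a(a)$ with $a$ supported in $U_\a$.

These scalars form a simplicial $2$-cochain, which is a cocycle because there are no $3$-simplices. Since $L$ has no compact component, $H^2(L;U(1))=0$. So, for each $\hbar$, we can multiply the $V_{\a\b}$ by phases to make all the scalars equal to $1$. Then
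\begin{equation}\label{eq:cocycle}
\Op_\a(a)V_{\a\b}V_{\b\gamma}\equiv\Op_\a(a)V_{\a\gamma}\qquad\text{if }\mathrm{supp}\,a\subset U_\a\cap U_\b\cap U_\gamma.
\end{equation}

\emph{The representation.} For $f\in C_c^\infty(M)$, define an operator on $\bigoplus_\a L^2(\R)$ by the matrix
$$Q^L(f)_{\a\b}=\Op_\a(e_\a\star f\star\bar e_\b)\,V_{\a\b}.$$
Its nonzero entries lie over a compact subset of $M$, and their number in each row and column is bounded. Uniform estimates on the entries therefore give estimates in operator norm. By \eqref{eq:V}, \eqref{eq:cocycle} and \eqref{eq:partition},
\begin{align*}
\big(Q^L(f)Q^L(g)\big)_{\a\gamma}&\equiv\sum_\b\Op_\a(e_\a\star f\star\bar e_\b\star e_\b\star g\star\bar e_\gamma)\,V_{\a\b}V_{\b\gamma}\\
&\equiv Q^L(f\star g)_{\a\gamma}.
\end{align*}
Similarly, \eqref{eq:V} gives $Q^L(f)^*\equiv Q^L(\bar f)$. We may thus choose self-adjoint representatives for real $f$.

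Let $Z$ be the interior of the zero set of $\pi$. On $Z$, a homogeneous star product is the pointwise product. We let $Q(f)$ be the direct sum of $Q^L(f)$ and of multiplication by $f$ on $\ell^2(Z)$. This satisfies (Q1) and is Hermitian.

To prove (Q2), take any sequence $\hbar_n\to0$. Then $Q$ induces a $*$-homomorphism $\bar Q$ from $C_c^\infty(M)$, with its pointwise product, to the $C^*$-algebra of bounded sequences of operators modulo null sequences. For $t>\sup|f|$, the function $g=t-\sqrt{t^2-|f|^2}$ is smooth and compactly supported, and
$$t^2-\bar Q(f)^*\bar Q(f)=(t-\bar Q(g))^2\geq0.$$
So $\bar Q$ is contractive and extends to $C_0(M)$.

If its kernel were nonzero, it would contain a nonzero function $f\in C_c^\infty(M)$. Such an $f$ is nonzero somewhere on the dense set $L\cup Z$. This is impossible on $Z$. It is also impossible on $L$, since then some diagonal entry $Q^L(f)_{\a\a}$ would have nonzero principal symbol $|e_\a|^2f$. Hence $\bar Q$ is injective, and so isometric. This says that $\limsup_n\|Q_{\hbar_n}(f)\|=\sup|f|$ along every sequence, which is (Q2). Theorem \ref{thm:main3} is proved.

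\appendix

\section{Appendix: uniform versions of three standard facts}

The following statements are familiar from the theory of star products and their operator representations, see \cite{Fed,KM,Zw}. We include proofs which show that bounded families of data give bounded families of solutions and uniform errors.

\begin{lemma}\label{lem:normal}
On a square centred at $0$, let $\star$ be a Hermitian star product for $\pi_0=\partial_x\wedge\partial_y$ or for $\pi_0=x\,\partial_x\wedge\partial_y$. Then $\star$ is equivalent to $\star_0$, respectively to $\star_b$, by an equivalence with real coefficients.
\end{lemma}
\begin{proof}
Suppose that $\star$ agrees with the model below order $k$. The difference at order $k$ is a Hochschild cocycle. Since both products are Hermitian, its symmetric part is real and its skew part is imaginary. The symmetric part is the coboundary of a real differential operator $D$, whose coefficients are fixed linear combinations of those of the cocycle. The skew part is a bivector $\frac i2B\,\partial_x\wedge\partial_y$, which vanishes if $k=1$.

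We solve $\mathcal L_X\pi_0=B\,\partial_x\wedge\partial_y$. In the two cases, respectively, we take
$$X=-\Big(\int_0^yB(x,t)\,dt\Big)\partial_y,\qquad X=B(0,y)\,\partial_x-\Big(\int_0^y\frac{B(x,t)-B(0,t)}{x}\,dt\Big)\partial_y.$$
With the appropriate signs, the equivalences $\exp(\pm\hbar^{k-1}X)$ and $1\pm\hbar^kD$ remove the difference at order $k$. Each step is continuous in the $C^\infty$ topology.
\end{proof}

In the next two lemmas, $\Omega'\Subset\Omega\subset\R^2$ are concentric discs.

\begin{lemma}\label{lem:implement}
Let $\kappa$ be a symplectic embedding of $\Omega$ into $\R^2$, and let $\Phi=\kappa_*(1+O(\hbar))$ be a $*$-isomorphism of Moyal algebras given by differential operators. There are unitaries $V$ with $V\Op(a)\equiv\Op(\Phi a)V$ for all $a$ supported in $\Omega'$.
\end{lemma}
\begin{proof}
Assume that the discs are centred at $0$. The symplectic embeddings $z\mapsto t^{-1}(\kappa(tz)-\kappa(0))$ join a linear map to $\kappa-\kappa(0)$. They are generated by Hamiltonians on their simply connected images. After cutting these off, we see that $\kappa$ agrees near $\overline{\Omega'}$ with the composite of an affine symplectic map and a compactly supported Hamiltonian diffeomorphism.

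Let $V_0$ be the corresponding product of a metaplectic operator, a phase space translation and a Schr\"odinger propagator. By Egorov's theorem, $V_0$ implements a $*$-isomorphism $\Phi_0$ with leading term $\kappa_*$. The logarithm of $\Phi_0^{-1}\Phi$ is a $*$-derivation divisible by $\hbar$. By the Poincar\'e lemma, applied order by order on a disc containing $\overline{\Omega'}$, it equals $i[k,\cdot]_{\star_0}$ for a real formal series $k$. Take $V=V_0\exp(i\Op(\chi k))$, where $\chi$ is a real cutoff equal to $1$ near $\overline{\Omega'}$.
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $W$ be a family of unitaries with $[W,\Op(a)]\equiv0$, uniformly for bounded families of symbols $a$ supported in a compact subset of $\Omega$. There is $c(\hbar)\in U(1)$ such that $W\Op(a)\equiv c\,\Op(a)$ for all $a$ supported in $\Omega'$.
\end{lemma}
\begin{proof}
Take a disc $\Omega''$ with $\Omega'\Subset\Omega''\Subset\Omega$, and a cutoff $\chi$ supported in $\Omega$ and equal to $1$ near $\overline{\Omega''}$. For $z\in\Omega''$, let $\psi_z$ be the coherent state at $z$. It spans the kernel of $A_z=\Op(q+ip-z)$, where $z$ is viewed as a complex number.

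The vector $\phi=\Op(\chi)W\psi_z$ satisfies $\phi\equiv W\psi_z$. The operator $A_z\Op(\chi)$ has a symbol supported in $\Omega$, so that
$$A_z\phi\equiv WA_z\Op(\chi)\psi_z\equiv0.$$
Since $\|A_z\phi\|\geq\sqrt{2\hbar}\,\mathrm{dist}(\phi,\mathbb C\psi_z)$, we get $W\psi_z\equiv c_z\psi_z$ with $c_z\in U(1)$.

For $|z-z'|\leq\sqrt\hbar$, the inner product $\langle\psi_z,\psi_{z'}\rangle$ is bounded below in absolute value, so unitarity gives $c_z\equiv c_{z'}$. Any two points of $\Omega''$ are joined by $O(\hbar^{-1/2})$ such steps. Hence $c_z\equiv c$, independently of $z$. Finally,
$$\Op(a)=(2\pi\hbar)^{-1}\int|\psi_z\rangle\langle\psi_z|\,\Op(a)\,dz,$$
and the part of the integral outside $\Omega''$ is negligible.
\end{proof}

\end{document}
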